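\documentclass[12pt,twoside,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}

\begin{document}

\title[Full projections of product sets]{Full projections of product sets by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Liang and Shen showed that if $n\ge3$ and $A\subseteq\F_p$ satisfies
$|A|\gg_n p^{3/(2n-1)}$, then some sum of $n$ dilates of $A$ is all of $\F_p$.
Their proof rests on an incidence theorem of Stevens and de Zeeuw. We give a
short, self-contained proof that uses only Chebyshev's inequality, two dimension
counts, and roots of polynomials in one variable. It applies to every prime and
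gives an absolute constant. The first dimension count comes from Lewko's proof
of the Szemer\'edi--Trotter theorem in arbitrary fields. The second replaces
the factorization and B\'ezout arguments needed there.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Projection theorems say that a large set casts large shadows in most
directions. For a Borel set $E\subseteq\mathbb R^n$, Peres and Schlag \cite{PS}
showed that $\dim_H E>2$ forces almost every projection of $E$ onto a line to
contain an interval. Over $\F_p$ one asks instead for a projection that is
\emph{full}, that is, onto. Chen \cite{Chen} obtained the corresponding
threshold $p^2$ for the size of a set $E\subseteq\F_p^n$.

When $E=A^n$, the projections are the sumsets $t_1A+\cdots+t_nA$, and Chen's
threshold reads $|A|\gg p^{2/n}$. Hong, Liang and Shen
\cite[Theorem~1.4]{HLS} found that, for $n\ge3$, a full projection already
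exists when $|A|\ge C(n)p^{3/(2n-1)}$ and $p\ge p_0(n)$. This note gives a
simpler proof of that theorem. The two-dimensional and shifted-product results
of \cite{HLS} are not considered here.

\subsection{Linear projections}

We prove the theorem in the following explicit form.

\begin{thm}\label{thm:main}
Let $n\ge3$, let $p$ be any prime, and let $A\subseteq\F_p$ satisfy
\[
    |A|^{2n-1}\ge 40p^3.
\]
Then there are $t_2,\ldots,t_n\in\F_p^\times$ with
$A+t_2A+\cdots+t_nA=\F_p$.
\end{thm}

Thus one may take $C(n)=40^{1/(2n-1)}<3$ and $p_0(n)=2$. As in \cite{HLS}, we
choose the first $n-1$ summands by averaging, so that their sum has a small
complement $H$. The last summand is then supplied by the following statement,
which is where the difficulty lies.

\begin{prop}\label{prop:dilates}
Let $A,H\subseteq\F_p$ with $|A|\ge2$. If $H$ contains a translate of $sA$ for
every $s\in\F_p^\times$, then $p|A|<40|H|^2$.
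\end{prop}

Apart from the constant, this inequality is known. In \cite{HLS} it is obtained
from the incidence bound of Stevens and de Zeeuw \cite{SdZ}, which depends on
Rudnev's point--plane theorem \cite{Rudnev} and through it on the work of Guth
and Katz \cite{GK}. It also follows from the Szemer\'edi--Trotter theorem over
$\F_p$, proved recently by Lewko \cite{Lewko} and by Miao and Xie \cite{MX};
Yu \cite{Yu} explains and compares the two proofs. Both construct an auxiliary
polynomial, pass to its squarefree part, separate off exceptional factors, show
that what remains is coprime to a derivative, and apply a form of B\'ezout's
theorem. Lewko's proof also extends the field in order to find a generic
direction. We keep the auxiliary polynomial and need none of the later steps.

\medskip
\noindent\textbf{Outline of ideas.}
Write $k=|A|$ and $h=|H|$, and suppose that $x_s+sA\subseteq H$ for each $s$.
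Each of the $p$ points $(x_s,s)$ then lies on $k$ of the $kh$ lines $X+aY=u$,
where $a\in A$ and $u\in H$. Interpolation on these lines produces a nonzero
polynomial $f(X,Y)$ of degree $O(h)$ such that $f(X,s)$ vanishes to order
greater than $k/2$ at $x_s$. This part of the argument, Steps 1 and 2 below, is
Lewko's \cite{Lewko}. We carry it out with the differential operator used by
Miao and Xie \cite{MX}. Our points have distinct $Y$-coordinates, so a leading
coefficient can stand in for Lewko's generic direction.

The new part is Step 3. Two of the parallel families of lines form an
$h\times h$ grid that contains all our points, so these points have Lagrange
polynomials $g_s$ of degree $O(h)$. Comparing orders of vanishing shows that
the products $g_s\,\partial_X^if$ with $i\le k/2$ are linearly independent,
once a few values of $s$ are discarded. This gives about $pk/2$ independent
vectors in a space of dimension $O(h^2)$, and hence $pk\ll h^2$.

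\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and proves two standard facts.
Section~\ref{sec:linear} proves Proposition~\ref{prop:dilates} and
Theorem~\ref{thm:main}, and ends with a remark that lowers the exponent when
$n\ge9$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and orders of vanishing}
We write $sA=\{sa:a\in A\}$. All derivatives are formal. The polynomials in two
variables of total degree less than $d$ form a space of dimension
$\binom{d+1}{2}$. The \emph{order} of $q\in\F_p[X]$ at $x$ is the multiplicity
of $x$ as a root of $q$; it is infinite if $q=0$.

\begin{lem}\label{lem:order}
If $q\in\F_p[X]$ has order $e<p$ at $x$, and $0\le i\le e$, then $q^{(i)}$ has
order exactly $e-i$ at $x$.
\end{lem}

\begin{proof}
Expand $q$ in powers of $X-x$. Differentiating $i$ times multiplies the lowest
coefficient by $e(e-1)\cdots(e-i+1)$, which is not divisible by $p$.
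\end{proof}

\subsection{A second moment estimate}
The next lemma is the usual averaging over directions. It plays the role of the
energy computation in \cite{HLS}.

\begin{lem}\label{lem:average}
Let $A\subseteq\F_p$ be nonempty and let $m\ge1$. There are
$t_2,\ldots,t_m\in\F_p^\times$ such that $A+t_2A+\cdots+t_mA$ omits at most
$p^2/|A|^m$ elements of $\F_p$.
\end{lem}

\begin{proof}
Choose $(\mathbf t,x)\in\F_p^m\times\F_p$ uniformly at random, and let $N$
count the $\mathbf a\in A^m$ with $\mathbf t\cdot\mathbf a-x=0$. Distinct
$\mathbf a$ give non-proportional linear forms in $(\mathbf t,x)$, so these
events are pairwise independent, each of probability $1/p$. Hence
$\operatorname{Var}N\le\mathbb EN=|A|^m/p$, and Chebyshev's inequality gives
$\mathbb P(N=0)\le p/|A|^m$. So for some $\mathbf t$ the set
$t_1A+\cdots+t_mA$ omits at most $p^2/|A|^m$ elements. Replacing any zero
coefficients by $1$ does not decrease the size of this set, and then dividing
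by $t_1$ does not change it.
\end{proof}

\section{Linear projections over finite fields}\label{sec:linear}

We first prove the lower bound for $H$ and then deduce the covering theorem.

\begin{proof}[Proof of Proposition~\ref{prop:dilates}]
Put $k=|A|$ and $h=|H|$, so that $2\le k\le h$. If $p<4h$, then $pk<4h^2$ and
we are done. Assume therefore that $4h\le p$. For every $s\in\F_p$ fix $x_s$
with $x_s+sA\subseteq H$; for $s=0$, any element of $H$ will do.

\smallskip
\noindent\emph{Step 1: an auxiliary polynomial.}
There is a nonzero $F\in\F_p[X,Y,Z]$, of total degree less than $4h$ in $(X,Y)$
and of degree less than $k/2$ in $Z$, such that
\begin{equation}\label{eq:lines}
    F(u-aY,\,Y,\,a)=0\quad\text{in }\F_p[Y]
    \qquad\text{for all }a\in A,\ u\in H.
\end{equation}
Indeed, each of these $kh$ identities imposes at most $4h$ homogeneous linear
equations, while $F$ has $\binom{4h+1}{2}\lceil k/2\rceil>4kh^2$ coefficients.
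Let $b<k/2$ be the degree of $F$ in $Z$, and let $f(X,Y)\ne0$ be the
coefficient of $Z^b$. Then $\deg f<4h$.

\smallskip
\noindent\emph{Step 2: its derivatives vanish.}
We claim that
\begin{equation}\label{eq:vanish}
    (\partial_X^if)(x_s,s)=0
    \qquad\text{for all }s\in\F_p,\ 0\le i\le k/2.
\end{equation}
Let $D=\partial_Y-Z\partial_X$. Differentiating \eqref{eq:lines} $i$ times
gives $(D^iF)(u-aY,Y,a)=0$. Taking $u=x_s+as\in H$ and $Y=s$, we see that every
$a\in A$ is a root of $(D^iF)(x_s,s,Z)$. This polynomial in $Z$ has degree at
most $b+i<k$, so it is zero. Its coefficient of $Z^{b+i}$ is
$(-1)^i(\partial_X^if)(x_s,s)$, which proves \eqref{eq:vanish}.

\smallskip
\noindent\emph{Step 3: many independent polynomials.}
Let $G$ be the set of $s\in\F_p$ for which $f(X,s)$ is not the zero polynomial.
The coefficient in $f$ of some power of $X$ is a nonzero polynomial in $Y$ of
degree less than $4h$, so $|G|>p-4h$. For $s\in G$, let $e_s$ be the order of
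$f(X,s)$ at $x_s$. Since $e_s<4h\le p$, Lemma~\ref{lem:order} gives
$(\partial_X^{e_s}f)(x_s,s)\ne0$, and so $e_s>k/2$ by \eqref{eq:vanish}. By the
same lemma,
\begin{equation}\label{eq:exact}
    (\partial_X^if)(X,s)\text{ has order exactly }e_s-i\text{ at }x_s
    \qquad(s\in G,\ 0\le i\le k/2).
\end{equation}

Fix distinct $a,a'\in A$, and set
\[
    g_s(X,Y)=\prod_{u\in H\setminus\{x_s+as\}}(X+aY-u)
             \prod_{u\in H\setminus\{x_s+a's\}}(X+a'Y-u).
\]
For any $t\in\F_p$, both $x_t+at$ and $x_t+a't$ lie in $H$, and together they
determine $t$. Hence $g_s(x_t,t)\ne0$ if and only if $t=s$.

We claim that the polynomials
\begin{equation}\label{eq:family}
    g_s\,\partial_X^if\qquad(s\in G,\ 0\le i\le k/2)
\end{equation}
are linearly independent over $\F_p$. Suppose that
$\sum c_{s,i}\,g_s\,\partial_X^if=0$ is a nontrivial relation, and choose
$c_{t,j}\ne0$ with $j$ as large as possible. Put $Y=t$ and compare orders at
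$X=x_t$, using \eqref{eq:exact}. The term $(t,j)$ has order exactly $e_t-j$.
Every other term $(s,i)$ with a nonzero coefficient has larger order, because
either $i<j$, or else $i=j$ and $g_s(x_t,t)=0$. So the sum is not zero, a
contradiction.

The family \eqref{eq:family} has more than $(p-4h)k/2$ members, each of degree
less than $6h-2$. Therefore
\[
    \frac{(p-4h)k}{2}<\binom{6h-1}{2}<18h^2,
\]
and $pk<36h^2+4hk\le40h^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis forces $|A|\ge2$. By Lemma~\ref{lem:average}, there is a sumset
$S=A+t_2A+\cdots+t_{n-1}A$ with nonzero coefficients whose complement $H$
satisfies
\[
    40|H|^2\le\frac{40p^4}{|A|^{2n-2}}\le p|A|.
\]
By Proposition~\ref{prop:dilates}, there is $s\ne0$ such that $H$ contains no
translate of $sA$. Thus $x+sA$ meets $S$ for every $x\in\F_p$, which says that
$S-sA=\F_p$. Take $t_n=-s$.
\end{proof}

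\begin{remark}
For large $n$, one more observation lowers the exponent. Let $S\subseteq\F_p$
have complement $H$ of size $h$, and let $a\ne a'$ be elements of $A$. If
$s\ne0$ and $x\notin S-sA$, then $x+sa$ and $x+sa'$ are distinct elements of
$H$ that determine $(x,s)$. So for some $s\ne0$, the set $S-sA$ omits at most
$h(h-1)/(p-1)\le h^2/p$ elements. In other words, one further summand squares
the density of the complement.

Now let $0\le j\le n-2$ and $m=n-1-j$. Lemma~\ref{lem:average}, followed by $j$
squarings, gives a sum of $n-1$ dilates whose complement satisfies
$|H|\le p\,(p/|A|^m)^{2^j}$. Finishing with Proposition~\ref{prop:dilates} as
above, we obtain the conclusion of Theorem~\ref{thm:main} whenever
\[
    |A|^{2^{j+1}(n-1-j)+1}\ge40\,p^{2^{j+1}+1}.
\]
The choice $j=1$ gives the exponent $5/(4n-7)$, which is less than $3/(2n-1)$
for $n\ge9$. For large $n$, the choice $j=\lceil\log_2n\rceil$ gives the
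exponent $1/n+O(n^{-2}\log n)$. No exponent below $1/n$ is possible, since a
full projection requires $|A|^n\ge p$.
\end{remark}

\end{document}
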